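\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,10in}]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Rate}{\mathcal{E}}
\newcommand{\hX}{\widehat X}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{What is the worst-case error of randomized blind deconvolution via nuclear norm minimization?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how strongly adversarial noise can affect the nuclear norm minimizer in randomized blind deconvolution. For subspaces of dimensions $K$ and $N$, bounded coherence, a ground truth of norm $\nu$ and a noise level $\tau\le\nu$, we show that $L\gtrsim K\log L+N$ measurements give an error of order at most $\min\{\sqrt{\nu\tau},(1+\sqrt{KN/L})\tau\}$. This removes the logarithmic factors from the known error bounds and lowers the number of measurements. We then prove that the actual minimizer attains this bound at every noise level: up to a constant for a suitable incoherent subspace, and up to $\log^{5/2}L$ in the standard Fourier model. Finally, we show that a second convex program in $K$ unknowns reduces the error to the optimal order $\tau$.
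\end{abstract}

\section{Introduction}

In blind deconvolution one observes the circular convolution of two signals in $\C^L$ and wants to find both. Ahmed, Recht and Romberg \cite{ARR} assumed that one signal lies in a fixed subspace of dimension $K$ and the other in a random subspace of dimension $N$. The data then depend linearly on a rank-one matrix $X_0\in\C^{K\times N}$. With noise they take the form $y=\A(X_0)+e$, and all we assume about $e$ is $\|e\|_2\le\tau$. The standard estimator is a minimizer $\hX$ of
\begin{equation}\label{sdp}
\text{minimize }\|X\|_*\quad\text{subject to }\|\A(X)-y\|_2\le\tau .
\end{equation}

The first error bounds for \eqref{sdp} were linear in $\tau$ but carried a large dimension factor \cite{ARR,LS,JKS}. Kostin, Krahmer and St\"oger \cite{KKS} replaced this factor by a square-root dependence on $\tau$, up to logarithms. In the other direction, Krahmer and St\"oger \cite{KS} found, for very small $\tau$, feasible matrices far from $X_0$ whose nuclear norm is at most $\|X_0\|_*$. As they point out, these matrices do not minimize \eqref{sdp}. Their subspace is also specially designed, and they ask what happens in the Fourier model used in communications. It thus remained possible that the minimizer always has error $O(\tau)$.

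We show that it does not, and we identify the correct rate. Put $\nu=\|X_0\|_F$.

\medskip\noindent\textbf{Theorems \ref{upper} and \ref{lower} (informal).} \emph{Let the coherence be bounded, $L\gtrsim K\log L+N$ and $\tau\le\nu$. With high probability, every minimizer satisfies
\[
\|\hX-X_0\|_F\lesssim\min\Big\{\sqrt{\nu\tau},\ \big(1+\sqrt{KN/L}\big)\tau\Big\}.
\]
There is an incoherent instance in which, for every $\tau$, some noise vector makes the reverse inequality hold.}

\subsection{Organisation of the paper and our contribution}
Section \ref{background} describes the model, earlier results and the tools we use. Section \ref{main} contains four theorems: the upper bound, a matching lower bound, a lower bound for the Fourier model, and a refitting step with error $O(\tau)$. We derive them there from five lemmas, which are proved in Section \ref{aux}. Section \ref{outlook} lists what remains open.

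\section{Background and related work}\label{background}

\subsection{Blind deconvolution}
The first signal lies in the range of a fixed isometry $B\in\C^{L\times K}$, and the second in the range of a Gaussian matrix. Let $F$ be the unitary discrete Fourier matrix and let $b_\ell^*$ be the rows of $FB$. In the Fourier domain the measurement operator is \cite{ARR}
\[
\A(X)_\ell=b_\ell^*Xc_\ell\quad(\ell=1,\dots,L),\qquad \A^*(z)=\sum_\ell z_\ell b_\ell c_\ell^*,
\]
where the $c_\ell\in\C^N$ are independent standard complex Gaussian vectors. The $b_\ell$ form a Parseval frame, that is, $\sum_\ell b_\ell b_\ell^*=I$. Every Parseval frame arises from some $B$. We write $X_0=\nu h_0m_0^*$ with unit vectors $h_0,m_0$ and $\nu>0$, and we set
\[
\mu_{\max}^2=\frac LK\max_\ell\|b_\ell\|_2^2,\qquad \mu_{h_0}^2=L\max_\ell|b_\ell^*h_0|^2 .
\]
In the \emph{Fourier model}, $B$ consists of the first $K$ columns of the identity.

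\subsection{Nuclear norm minimization}
The closest earlier result is the following. Its parameter $\mu_{h_0,\omega}\ge\mu_{h_0}$ depends on a partition of the measurements used in the proof.

\begin{theorem}[{\cite[Theorem 3.1]{KKS}}]\label{old}
Let $\omega\ge1$ and $L\ge C\omega\big(K\mu_{\max}^2\log(K\mu_{\max}^2)+N\mu_{h_0,\omega}^2\big)\log^3L$. With probability $1-O(L^{-\omega})$, every minimizer of \eqref{sdp} satisfies
\[
\|\hX-X_0\|_F\lesssim\max\big\{(\log\omega L)^{1/4}\sqrt{\nu\tau},\ (\log\omega L)^{1/2}\tau\big\}.
\]
\end{theorem}

Under the same assumption, \cite{JKS} gives the bound $\tau\big(\max\{1,\mu_{\max}^2KN/L\}\log L\big)^{1/2}$. The instability in \cite{KS} has size $\tau\sqrt{KN/L}$ and holds below an unspecified noise level. That paper also gives an upper bound for large noise which, unlike ours, is uniform over all incoherent signals.

For random noise, both convex and nonconvex methods are known to be nearly optimal \cite{LLSW,CFWY}. Li and Xia \cite{LX} prove a dimension-dependent lower bound for the solution of a constrained least squares problem in a different model, deconvolution with random masks.

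\subsection{Proof methods}
Theorem \ref{old} rests on a dual certificate built by the golfing scheme \cite{Gross}. We use instead a lower bound for a weighted $\ell_1$-norm of $\A(Z)$, and we obtain certificates from it by duality. Its proof adapts the symmetrization argument for subspaces of $L_1$ in \cite{Tal,CP}, and the weight comes from the iteration of Rubio de Francia \cite{RdF}. An $\ell_1$-type quantity also appears in the large-noise analysis of \cite{KS}. The way in which curvature of the nuclear norm produces $\sqrt{\nu\tau}$ is due to \cite{KKS}. Our lower bounds start from the observation of \cite{KS} that $\A$ can annihilate matrices close to the descent cone.

We use the following standard facts. Gaussian variables are complex throughout.
\begin{enumerate}
\item[(F1)] If $f$ is $\lambda$-Lipschitz and $g$ is standard Gaussian, then $\mathbb P(|f(g)-\E f(g)|>\lambda t)\le2e^{-t^2}$ \cite{LT}.
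\item[(F2)] If $Y_\ell$ are independent symmetric real processes with bounded paths and $p\ge1$, then
\[
\E\sup_Z\Big|\sum_\ell\big(|Y_\ell(Z)|-\E|Y_\ell(Z)|\big)\Big|^p\le4^p\,\E\sup_Z\Big|\sum_\ell Y_\ell(Z)\Big|^p
\]
\cite[Lemma 6.3 and Theorem 4.12]{LT}.
\item[(F3)] A matrix $G$ with $N$ independent centered Gaussian columns of covariance $\Sigma$ has $\E\|G\|\lesssim\sqrt{\tr\Sigma}+\sqrt{N\|\Sigma\|}$. A standard Gaussian $(N-1)\times k$ matrix with $k\le N/500$ has all singular values in $[\sqrt N/2,2\sqrt N]$ with probability $1-2e^{-cN}$ \cite{Ver}.
\item[(F4)] Independent Hermitian $K\times K$ matrices satisfy $\E\tr e^{\sum Y_\ell}\le\tr\exp(\sum\log\E e^{Y_\ell})$. If $0\preceq Y_\ell\preceq\eta I$ and $\sum\E Y_\ell=\theta I$, then $\mathbb P(\lambda_{\min}(\sum Y_\ell)\le\theta/2)\le Ke^{-\theta/(8\eta)}$ \cite{Tropp}.
\end{enumerate}

\subsection{Notation}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $\ip{X,Z}=\tr(X^*Z)$. Products of vectors in $\C^L$ are entrywise. The constants $C,c$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are universal. We assume $L\ge3$ and $\omega\ge1$.

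\section{Main results}\label{main}
The rate that governs \eqref{sdp} is
\[
\Rate_\mu(\nu,\tau)=\min\Big\{\nu,\ \sqrt{\nu\tau},\ \big(1+\mu\sqrt{KN/L}\big)\tau\Big\}.
\]

\begin{theorem}[Upper bound]\label{upper}
Fix $B$, $h_0$ and $m_0$, and assume
\begin{equation}\label{samples}
L\ge C\big(\omega\mu_{\max}^2K\log L+\mu_{h_0}^2N\big).
\end{equation}
With probability $1-O(L^{-\omega})$, for all $\nu>0$, $\tau\ge0$ and $\|e\|_2\le\tau$, every minimizer of \eqref{sdp} satisfies
\[
\|\hX-X_0\|_*\lesssim\Rate_{\mu_{\max}}(\nu,\tau)\qquad\text{and}\qquad\|\hX(I-m_0m_0^*)\|_*\lesssim\tau .
\]
\end{theorem}

This improves both Theorem \ref{old} and the bound of \cite{JKS}. The error has no logarithmic factor and is measured in a stronger norm. Condition \eqref{samples} has a single logarithm, on the $K$-term only, and does not involve $\mu_{h_0,\omega}$. The next theorem shows that the error bound is sharp.

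\begin{theorem}[Matching lower bound]\label{lower}
Let $1\le\mu^2\le K$ and $L\ge C(\omega\mu^2K\log L+N)$. There are $B$ and $h_0$ with $\mu_{\max}^2\le2\mu^2$ and $\mu_{h_0}^2\le2$ such that, for each $m_0$, the following holds with probability $1-O(L^{-\omega})$. For all $\nu,\tau>0$ there is $e$ with $\|e\|_2\le\tau$ for which every minimizer of \eqref{sdp} satisfies
\[
\|\hX-X_0\|_F\gtrsim\Rate_\mu(\nu,\tau).
\]
\end{theorem}

\begin{theorem}[Fourier model]\label{fourier}
In the Fourier model, let $h_0$ be the coordinate vector with index $\lfloor K/2\rfloor+1$, so that $\mu_{\max}=\mu_{h_0}=1$. If $L\ge C(\omega K\log L+N)$, then the conclusion of Theorem \ref{lower} holds with the bound
\[
\|\hX-X_0\|_F\gtrsim\Rate_1(\nu,\tau)/\log^{5/2}L .
\]
\end{theorem}

Up to the logarithmic factor, this answers the question of \cite{KS} about the Fourier model, and it does so for the minimizer itself.

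The second estimate in Theorem \ref{upper} says that the direction of $m_0$ is recovered at a linear rate. This allows us to remove the instability. Define
\[
\|x\|_\diamond=\|x\|_2+\sqrt N\max_\ell|b_\ell^*x| .
\]

\begin{theorem}[Refitting]\label{refit}
In the setting of Theorem \ref{upper}, let $\widehat m$ be a leading unit right singular vector of $\hX$, and let $\widehat h$ minimize
\begin{equation}\label{second}
\|y\|_2\,\|\A(x\widehat m^*)-y\|_2+\tau\|x\|_\diamond\quad\text{over }x\in\C^K.
\end{equation}
With probability $1-O(L^{-\omega})$, for all $\nu,\tau>0$ and $\|e\|_2\le\tau$, we have $\|\widehat h\widehat m^*-X_0\|_F\lesssim\tau$.
\end{theorem}

No method can do better in order. Indeed, $X_0$ and $(1+\tau/\|\A(X_0)\|_2)X_0$ can produce the same data, and $\|\A(X_0)\|_2\asymp\nu$ by Lemma \ref{rankone} below.

\subsection{Proof of Theorem \ref{upper}}
Lemmas \ref{weighted}--\ref{certificate} concern any Parseval frame with
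\[
\|b_\ell\|_2^2\le\eta\quad\text{for all }\ell,\qquad \omega\eta\log L\le c_*,
\]
where $c_*$ is a small universal constant. Fix weights $a\in(0,\infty)^L$ with $\|a\|_2\le4$ and $N\|a\|_\infty^2\le c_*$. Fix also a matrix $V\in\C^{N\times k}$ with $k\le2$ orthonormal columns. We call $U,\widetilde U\in\C^{K\times k}$ an \emph{admissible pair} if
\[
\widetilde U^*U=I,\qquad\|U\|,\|\widetilde U\|\le2,\qquad\|U^*b_\ell\|_2\le a_\ell\ \text{ for all }\ell .
\]
For such a pair, put $\Q Z=(I-\widetilde UU^*)Z(I-VV^*)$.

\begin{lemma}[Weighted lower bound]\label{weighted}
There are deterministic weights $\rho_\ell\ge a_\ell$ such that, with probability at least $1-L^{-\omega}$, all $Z$ and all admissible pairs satisfy
\[
\Phi(Z):=\sum_\ell\rho_\ell\|Z^*b_\ell\|_2\le24\|\A(Z)\|_2+\tfrac1{250}\|\Q Z\|_* .
\]
\end{lemma}

Expanding $Z=\sum_\ell b_\ell b_\ell^*Z$ shows that
\begin{equation}\label{expand}
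\|U^*Z\|_*\le\Phi(Z),\qquad|\ip{D,Z}|\le\Phi(Z)\max_\ell\frac{\|D^*b_\ell\|_2}{\rho_\ell}\quad\text{for every }D.
\end{equation}

\begin{lemma}[Rank-one matrices]\label{rankone}
Each of the following holds with probability $1-O(L^{-\omega})$.
\begin{enumerate}
\item[(a)] For a fixed unit vector $v$ and all $x$, $\ \frac12\|x\|_2\le\|\A(xv^*)\|_2\le3\|x\|_2$.
\item[(b)] For all $x$ and $v$, $\ \|\A(xv^*)\|_2\lesssim\|x\|_\diamond\|v\|_2$.
\end{enumerate}
\end{lemma}

We apply these lemmas with $\eta=\mu_{\max}^2K/L$, $a_\ell=|b_\ell^*h_0|+L^{-1/2}$, $V=m_0$ and $U=\widetilde U=h_0$. Their hypotheses follow from \eqref{samples}. Let $Z=\hX-X_0$, so that $\|\A(Z)\|_2\le2\tau$. Deleting off-diagonal blocks does not increase the nuclear norm, hence
\[
\nu\ge\|\hX\|_*\ge|\nu+h_0^*Zm_0|+\|\Q Z\|_* .
\]
By \eqref{expand}, $\|\Q Z\|_*\le|h_0^*Zm_0|\le\Phi(Z)$. Lemma \ref{weighted} therefore gives $\Phi(Z)\le50\tau$. For $Z'=Z(I-m_0m_0^*)=\hX(I-m_0m_0^*)$ we obtain
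\[
\|Z'\|_*\le\|h_0^*Z\|_*+\|\Q Z\|_*\le100\tau,
\]
which is the second assertion.

Now $Z=xm_0^*+Z'$ with $x=Zm_0$, and we bound $x$ in two ways. First, $\|\nu h_0+x\|_2=\|\hX m_0\|_2\le\nu$, so
\[
\|x\|_2^2\le2\nu|h_0^*x|\le100\nu\tau .
\]
Second, we apply Lemma \ref{rankone}(a) to $xm_0^*$ and Lemma \ref{rankone}(b) to each term of the singular value decomposition of $Z'$. Since $\|\cdot\|_\diamond\le(1+\sqrt{\eta N})\|\cdot\|_2$, this gives
\[
\tfrac12\|x\|_2\le2\tau+\|\A(Z')\|_2\lesssim(1+\sqrt{\eta N})\tau .
\]
Together with $\|Z\|_*\le2\nu$, these bounds prove the first assertion. \qed

\subsection{Proof of Theorem \ref{lower}}
For both lower bounds we first choose a rank-two matrix far from $X_0$, and then choose the noise so that this matrix is the minimizer. This needs two lemmas.

\begin{lemma}[Dual certificates]\label{certificate}
On the event of Lemma \ref{weighted}, let $(U,\widetilde U)$ be admissible. Then $\A$ is injective on $\{Z:Z=ZVV^*\}$. Moreover, for every $D$ with $\|D^*b_\ell\|_2\le a_\ell$ for all $\ell$, there are $z$ and $R$ with
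\[
\A^*(z)=D+R,\qquad\|z\|_2\le24,\qquad RV=0,\qquad\widetilde U^*R=0,\qquad\|R\|\le\tfrac1{50}.
\]
\end{lemma}

\begin{lemma}[Prescribing the minimizer]\label{force}
Let $X_0+Z=\widetilde U\Sigma V^*$ be a compact singular value decomposition, and let $\A$ be injective on the matrices $\widetilde UMV^*$. Suppose that $\A^*(z)=\widetilde UV^*+R'$ with $\widetilde U^*R'=0$, $R'V=0$ and $\|R'\|<1$. Suppose also that, for some $C_1>0$ and $0<\beta\le\tau/C_1^3$,
\[
\|z\|_2\le C_1,\qquad\|\A(Z)\|_2\le C_1\beta,\qquad\re\ip{\A^*(z),Z}\le-\beta/2 .
\]
Then there is $e$ with $\|e\|_2\le\tau$ for which $X_0+Z$ is the unique minimizer of \eqref{sdp}.
\end{lemma}

We begin with a trivial bound. If $e=0$, then $\|y\|_2\le3\nu$ by Lemma \ref{rankone}(a), and $(1-\min\{1,\tau/(3\nu)\})X_0$ is feasible. Hence
\begin{equation}\label{trivial}
\|\hX-X_0\|_F\ge\nu-\|\hX\|_*\ge\min\{\nu,\tau/3\}.
\end{equation}
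This settles the case $\tau\ge\nu$. Put $n_0=\lceil L/(\mu^2K)\rceil$. If $n_0>N/1000$, then $\mu^2KN/L\lesssim1$, and \eqref{trivial} proves the theorem with $B$ and $h_0$ as in Theorem \ref{fourier}. We therefore assume $\tau\le\nu$ and $n_0\le N/1000$.

\medskip\noindent\textbf{1. The frame.}
Let $n_j=2^jn_0$, $0\le j<J$, be all such numbers not exceeding $N/1000$. Since $2^J\le K^2/500$, we have $2J+1\le K$. Choose orthonormal vectors $h_0$, $x_j$, $u_j$ $(0\le j<J)$ in $\C^K$. Choose disjoint index sets $S_j^+,S_j^-$ of size $n_j$, and put
\[
b_\ell=(2n_j)^{-1/2}\big(x_j\pm u_j/\sqrt2\big)\qquad(\ell\in S_j^\pm).
\]
The remaining indices form a set $S'$ of size $L'\ge L/2$. Let $E$ be the orthogonal complement of the $x_j$. Extend $h_0$ and the $u_j$ to an orthonormal basis $(f_k)$ of $E$. Numbering $S'$ by $1,\dots,L'$, the vectors
\[
b'_\ell=(L')^{-1/2}\sum_ke^{2\pi ik\ell/L'}f_k
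\]
form a Parseval frame of $E$. Let $H$ multiply each $u_j$ by $1/\sqrt2$ and fix the other $f_k$. Put $b_\ell=Hb_\ell'$ for $\ell\in S'$. Then $\sum_\ell b_\ell b_\ell^*=I$, $\mu_{\max}^2\le2\mu^2$ and $\mu_{h_0}^2\le2$. We write $\A'$ for the operator defined by $(b_\ell',c_\ell)_{\ell\in S'}$.

\medskip\noindent\textbf{2. The random events.}
Fix $j$ and drop it from the notation. Put $S=S^+\cup S^-$ and $g_\ell=m_0^*c_\ell$. Since $N\ge n\ge C\omega\log L$, (F1) and (F3) give the following with probability $1-O(L^{-\omega-1})$:
\begin{itemize}
\item $n/2\le\|g_{S^\pm}\|_2^2\le2n$;
\item the matrix with columns $(I-m_0m_0^*)c_\ell$, $\ell\in S$, has singular values in $[\sqrt N/2,2\sqrt N]$.
\end{itemize}
In particular, the matrix with columns $c_\ell$, $\ell\in S$, has norm at most $3\sqrt N$. Solving a linear system with least norm, we find a unit vector $v\perp m_0$ and $0<\gamma\le6\sqrt{n/N}$ with
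\begin{equation}\label{kernel}
\gamma\,v^*c_\ell=\mp\sqrt2\,g_\ell\qquad(\ell\in S^\pm).
\end{equation}
Thus $\A(xm_0^*+\gamma uv^*)$ vanishes outside $S'$.

The vector $v$ is independent of $\A'$. So we may apply Lemmas \ref{weighted}, \ref{rankone}(a) and \ref{certificate} to $\A'$, with $V=(m_0,v)$, $a_\ell=4/\sqrt{L'}$, the admissible pair $U=\widetilde U=(h_0,u)$, and $2\omega+2$ in place of $\omega$. By a union bound, all these events hold for all $j$ with probability $1-O(L^{-\omega})$. The rest of the proof is deterministic.

\medskip\noindent\textbf{3. The minimizer and its certificate.}
With small constants $c_1,c_2$, set
\[
\beta=c_2\tau,\qquad\varepsilon=c_1\min\big\{\beta\sqrt{N/n},\ \nu\sqrt{n/N}\big\},\qquad Z=-\beta h_0m_0^*+\varepsilon(xm_0^*+\gamma uv^*).
\]
Let $\widetilde h=\cos\phi\,h_0+\sin\phi\,x$ be the normalization of $(\nu-\beta)h_0+\varepsilon x$, so that $\sin\phi\le2\varepsilon/\nu$. The matrix $X_0+Z$ has the singular pairs $(\widetilde h,m_0)$ and $(u,v)$.

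Define $z''$, supported on $S$, by $z''_\ell=\sin\phi\,\sqrt{n/2}\;g_\ell/\|g_{S^\pm}\|_2^2$ for $\ell\in S^\pm$. Then $\|z''\|_2\le\sqrt2\sin\phi$, and
\[
\A^*(z'')=xp_1^*+uq_1^*,\qquad p_1=(2n)^{-1/2}\sum_{\ell\in S}\overline{z''_\ell}\,c_\ell,\qquad\|p_1\|_2,\|q_1\|_2\le3\sqrt{N/n}\,\sin\phi\le6c_1 .
\]
We have $m_0^*p_1=\sin\phi$, and $v^*p_1=0$ by \eqref{kernel}. Hence $p_1=\sin\phi\,m_0+p_2$ with $p_2\perp m_0,v$.

Apply Lemma \ref{certificate} to $\A'$ and
\[
D=h_0(\cos\phi\,m_0-\tan\phi\,p_2)^*+\sqrt2\,u(v-q_1)^* ,
\]
which satisfies $\|D^*b_\ell'\|_2\le a_\ell$. We obtain $z'$, supported on $S'$, with $\A^*(z')=H(D+R)$. For $z=z'+z''$ this gives
\[
\A^*(z)=\widetilde hm_0^*+uv^*+R',\qquad R'=(x-\tan\phi\,h_0)p_2^*+HR .
\]
The range of $HR$ is orthogonal to $x$, $h_0$ and $u$. Hence the range of $R'$ is orthogonal to $\widetilde h$ and $u$. Also $R'V=0$ and $\|R'\|<1$.

The projections of $\widetilde h$ and $u$ onto $E$ are linearly independent. The injectivity statement of Lemma \ref{certificate} for $\A'$ therefore shows that $\A$ is injective on the matrices $(\widetilde h,u)MV^*$. Finally, $\varepsilon\gamma\le6c_1\beta$ and $\varepsilon\sin\phi\le2c_1^2\beta$, so
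\[
\|z\|_2\le26,\qquad\|\A(Z)\|_2\le3\beta+3\varepsilon\gamma\le4\beta,\qquad
\ip{\A^*(z),Z}=-\beta\cos\phi+\varepsilon\sin\phi+\varepsilon\gamma\le-\beta/2 .
\]
By Lemma \ref{force}, $X_0+Z$ is the unique minimizer for some noise of norm at most $\tau$. Its error is at least $\varepsilon$.

\medskip\noindent\textbf{4. The choice of scale.}
Since $\tau\le\nu$, some $n_j$ is within a constant factor of $\max\{n_0,N\tau/\nu\}$. For this $j$,
\[
\varepsilon\gtrsim\min\big\{\tau\sqrt{N/n_0},\sqrt{\nu\tau}\big\}\gtrsim\Rate_\mu(\nu,\tau).
\]
\qed

\subsection{Proof of Theorem \ref{fourier}}
We identify a function of $\zeta$ on the unit circle with its samples at $\zeta_\ell=e^{-2\pi i\ell/L}$. Let $\chi_k=\zeta^k/\sqrt L$, and let $\F[i,j]$ be the span of the $\chi_k$ with $i\le k\le j$. The isometry $FB$ identifies $\C^K$ with $\F[0,K-1]$. Then $b_\ell^*x=x_\ell$ and $h_0=\chi_{\lfloor K/2\rfloor}$. Let $P$ be the orthogonal projection onto $\F[0,K-1]$, and put $\Lambda=\log L$.

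We can no longer design the frame. Instead we use the two edges of the frequency band, through the following deterministic lemma.

\begin{lemma}[Profiles at the band edges]\label{profile}
Let $L\ge10K$ be sufficiently large, and let $2\le n\le d\le K/(200\Lambda)$. There are $\psi,x_0,w_1,w_2\in\C^L$ with entries of size $O(1)$ such that, with $\sigma=\|\psi\|_2$ and $p_i=P(\overline\psi w_i)$:
\begin{enumerate}
\item[(i)] $\psi\in\F[-2K,0]$, $\ P(\overline\psi h_0)=0$, and $L/d\lesssim\sigma^2\lesssim\Lambda L/d$;
\item[(ii)] $x_0\in\F[0,K/10]$ and $\|x_0\|_2^2\asymp L/d$;
\item[(iii)] $w_i\in\F[-K,K]$, $\ \|w_i\|_2^2\lesssim L/n$, $\ Pw_1=0$, and $Pw_2=x_0$;
\item[(iv)] $p_i\in\F[3K/4,K-1]$ and $\|\psi p_1-x_0/\Lambda\|_2+\|\psi p_2\|_2\lesssim\sigma\sqrt{n/d}$.
\end{enumerate}
\end{lemma}

Put $n=\lceil L/N\rceil$. If $\tau\ge\nu$ or $n>K/(200\Lambda)$, the theorem follows from \eqref{trivial}. Otherwise $N\ge L/K\ge C\omega\Lambda$. We consider all $d=2^jn\le K/(200\Lambda)$.

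\medskip\noindent\textbf{1. Decoupling.}
Fix $d$ and take the vectors of Lemma \ref{profile}. Let $g_\ell=m_0^*c_\ell$, and let $\xi'$ be an independent standard Gaussian vector in $m_0^\perp$. Put
\[
\xi=\sum_\ell\frac{\overline{\psi_\ell g_\ell}}{\|\psi g\|_2}(I-m_0m_0^*)c_\ell,\qquad v=\frac\xi{\|\xi\|_2},\qquad t=\frac{\xi-\xi'}{\|\psi g\|_2},\qquad c'_\ell=c_\ell-\psi_\ell g_\ell\,t .
\]
Given $g$, the vector $\xi$ is the image of a fixed unit vector under a standard Gaussian matrix. Passing from $c_\ell$ to $c_\ell'$ replaces this image by $\xi'$. Hence the $c'_\ell$ are independent standard Gaussian vectors, they are independent of $v$, and $m_0^*c_\ell'=g_\ell$.

Let $\A'(Y)_\ell=(Yc_\ell')_\ell$ for matrices $Y$ with columns in $\F[-2K,K]$. This is the operator of a Parseval frame with $\eta\le4K/L$. For $Z$ with columns in $\F[0,K-1]$,
\begin{equation}\label{factor}
\A(Z)=\A'\big(Z+(\psi\cdot Zt)\,m_0^*\big).
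\end{equation}
Taking adjoints,
\begin{equation}\label{adjoint}
\A^*(z)=PY+P(\overline\psi\cdot Ym_0)\,t^*,\qquad\text{where }Y=(\A')^*(z).
\end{equation}

Write $t=\lambda v+t_\perp$ with $t_\perp\perp m_0,v$. Note that $\sigma^2/\|\psi\|_\infty^2\gtrsim L/K$. By (F1), with probability $1-O(L^{-\omega-1})$ we have $\|\psi g\|_2\asymp\sigma$, $\ \|\xi\|_2,\|\xi'\|_2\in[\sqrt N/2,2\sqrt N]$ and $|v^*\xi'|\le\sqrt N/4$. Then
\[
|\lambda|\asymp\|t\|_2\asymp\sqrt N/\sigma .
\]
Let $\kappa=c_0/\sqrt N$ with a small constant $c_0$, and put
\[
a=3L^{-1/2}+\kappa(|w_1|+|w_2|+|x_0|).
\]
Then $\|a\|_2\le4$ and $N\|a\|_\infty^2\le c_*$. We apply Lemmas \ref{weighted} and \ref{rankone}(a) to $\A'$ with $V=(m_0,v)$ and $\omega+1$ in place of $\omega$, and we take a union bound over $d$. The statement of the theorem does not involve $\xi'$, so this extra randomness is harmless.

\medskip\noindent\textbf{2. The minimizer.}
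Given $\tau\le\nu$, take the largest of our $d$ with $d/n\le\nu/\tau$. Put $\beta=c_2\tau$ with $c_2$ small, and $x=-|\lambda|^2\kappa x_0/\Lambda$. By (i) and (ii),
\begin{equation}\label{sizex}
|\lambda|^2\lesssim d/n,\qquad c_0\Lambda^{-2}\sqrt{d/n}\lesssim\|x\|_2\lesssim\sqrt{d/n},\qquad x\perp h_0 .
\end{equation}
The normalization of $(\nu-\beta)h_0+\beta x/4$ has the form $\widetilde h=\cos\phi\,h_0+s\kappa x_0$. Since $(\beta/\nu)(d/n)\le c_2$, \eqref{sizex} shows that $|s|$, $|\sin\phi|$ and $|\widetilde h^*x|$ are $O(c_2)$. Define
\[
w=\cos\phi\,h_0+\kappa(w_1+sw_2),\qquad p=P(\overline\psi w)=\kappa(p_1+sp_2).
\]
Then $Pw=\widetilde h$. Also $\|p\|_2\lesssim\kappa\sigma$, so $\|t\|_2\|p\|_2\lesssim c_0$. With $\chi=\chi_{\lfloor K/2\rfloor+1}$, put
\[
\alpha=\big(1-|\lambda|^2\|p\|_2^2\big)^{1/2}\ge\tfrac12,\qquad u=\alpha\chi+\overline\lambda p,\qquad Z=-\beta h_0m_0^*+\frac\beta4(xm_0^*+uv^*).
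\]
The vectors $x_0$, $h_0$, $\chi$ and $p$ have disjoint spectra. Hence $u$ is a unit vector, and $X_0+Z$ has the singular pairs $(\widetilde h,m_0)$ and $(u,v)$.

\medskip\noindent\textbf{3. The certificate.}
The pair $U=(\widetilde h,\chi/\alpha)$, $\widetilde U=(\widetilde h,u)$ is admissible. Let
\[
v'=-\overline\lambda\|p\|_2^2\,t_\perp/\alpha^2,\qquad D=wm_0^*+\alpha\chi(v+v')^* .
\]
Since $\|v'\|_2\lesssim c_0^2$, the $\ell$th row of $D$ has norm at most $a_\ell$. Lemma \ref{certificate} gives $z$ with $\|z\|_2\le24$ and $(\A')^*(z)=D+R$. As $(D+R)m_0=w$, formula \eqref{adjoint} becomes
\[
\A^*(z)=\widetilde hm_0^*+uv^*+R',\qquad R'=\alpha\chi v'^*+pt_\perp^*+PR .
\]
We have $R'V=0$, $\ \widetilde h^*R'=0$ and $u^*R'=\alpha^2v'^*+\lambda\|p\|_2^2t_\perp^*=0$. Moreover, $\|R'\|\le O(c_0)+1/50<1$.

To check injectivity, suppose that $Y=YVV^*$ and $\A(Y)=0$. By \eqref{factor} and Lemma \ref{certificate}, $Y+(\psi\cdot Yt)m_0^*=0$. Multiplying by $t\perp m_0$ gives $Yt=0$, and hence $Y=0$.

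\medskip\noindent\textbf{4. The noise.}
By \eqref{factor}, $\A(xm_0^*+uv^*)=\A'\big((x+\lambda\psi u)m_0^*+uv^*\big)$. By (iv) and (i),
\begin{align*}
\|x+\lambda\psi u\|_2&\le|\lambda|\,\|\psi\chi\|_2+|\lambda|^2\kappa\,\|\psi p_1-x_0/\Lambda+s\psi p_2\|_2\\
&\lesssim\sqrt{N/L}+\sigma^{-1}\sqrt{Nn/d}\lesssim1 .
\end{align*}
Lemma \ref{rankone}(a), applied to $\A'$ and to $\A$, now gives $\|\A(Z)\|_2\lesssim\beta$. Also,
\[
\re\ip{\A^*(z),Z}=-\beta\cos\phi+\frac\beta4\re(\widetilde h^*x)+\frac\beta4\le-\frac\beta2 .
\]
Lemma \ref{force} therefore applies when $c_2$ is small. By \eqref{sizex} and the choice of $d$, the error is
\[
\|Z\|_F\ge\frac\beta4\|x\|_2\gtrsim\frac\tau{\Lambda^2}\min\Big\{\sqrt{\frac\nu\tau},\sqrt{\frac{KN}{L\Lambda}}\Big\}\gtrsim\frac{\Rate_1(\nu,\tau)}{\Lambda^{5/2}} .
\]
\qed

\subsection{Proof of Theorem \ref{refit}}
We work on the event used for Theorem \ref{upper}. Comparing $\widehat h$ with $x=0$ in \eqref{second} gives $\tau\|\widehat h\|_2\le\|y\|_2^2\le(3\nu+\tau)^2$. This proves the claim when $\tau\ge c\nu$, for any fixed $c>0$.

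Let $\tau\le c\nu$ with $c$ small. Then $\|y\|_2\asymp\nu$ and $\|\hX\|\ge\nu/2$. Hence
\[
\|(I-m_0m_0^*)\widehat m\|_2\le\|\hX(I-m_0m_0^*)\|/\|\hX\|\lesssim\tau/\nu .
\]
Changing the phase of $\widehat m$ does not affect $\widehat h\widehat m^*$, so we may assume $\|\widehat m-m_0\|_2\lesssim\tau/\nu$.

By \eqref{samples}, $\|h_0\|_\diamond\le2$. Lemma \ref{rankone}(b) then shows that \eqref{second} has value $O(\nu\tau)$ at $x=\nu h_0$. Consequently $\|\widehat h\|_\diamond\lesssim\nu$ and $\|\A(\widehat h\widehat m^*)-y\|_2\lesssim\tau$. Both parts of Lemma \ref{rankone} now give
\[
\tfrac12\|\widehat h-\nu h_0\|_2\le\|\A(\widehat h\widehat m^*)-y\|_2+\|e\|_2+\|\A(\widehat h(\widehat m-m_0)^*)\|_2\lesssim\tau .
\]
Finally, $\|\widehat h\widehat m^*-X_0\|_F\le\|\widehat h-\nu h_0\|_2+\nu\|\widehat m-m_0\|_2\lesssim\tau$. \qed

\section{Proof of auxiliary results}\label{aux}

\subsection{Proof of Lemma \ref{weighted}}
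The matrix $T=(|b_\ell^*b_j|^2)_{\ell,j}$ is symmetric, and its row sums are $\|b_\ell\|_2^2\le\eta$. With squares taken entrywise, define $\rho>0$ by
\[
\rho^2=\sum_{i\ge0}(2\eta)^{-i}\,T^ia^2 .
\]
Since $T$ has norm at most $\eta$ on $\ell_1$ and on $\ell_\infty$,
\begin{equation}\label{rho}
\rho\ge a,\qquad\|\rho\|_2\le6,\qquad N\|\rho\|_\infty^2\le2c_*,\qquad T\rho^2\le2\eta\rho^2 .
\end{equation}
Put $\delta=10^{-3}$ and $\mathcal N(Z)=\Phi(Z)/16+\delta\|Z(I-VV^*)\|_*$. This is a norm. The processes $Y_\ell(Z)=\rho_\ell\re\A(Z)_\ell$ are independent and symmetric, and $\sum_\ell\E|Y_\ell(Z)|=\Phi(Z)/\sqrt\pi$. We will bound
\[
\Delta=\sup_{\mathcal N(Z)\le1}\Big|\sum_\ell|Y_\ell(Z)|-\Phi(Z)/\sqrt\pi\Big| .
\]
Let $G=\sum_\ell\rho_\ell b_\ell c_\ell^*$, so that $\sum_\ell Y_\ell(Z)=\re\ip{G,Z}$. Applying \eqref{expand} with $D=GVV^*$ gives
\[
|\ip{G,Z}|\le M\,\Phi(Z)+\|G\|\,\|Z(I-VV^*)\|_*,\qquad M=\max_\ell\|V^*G^*b_\ell\|_2/\rho_\ell .
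\]

Take $p=\omega\log L$. The vector $V^*G^*b_\ell\in\C^k$ is Gaussian with covariance $(T\rho^2)_\ell I\preceq2\eta\rho_\ell^2I$. Since $L^{1/p}\le e$, it follows that $(\E M^p)^{1/p}\lesssim\sqrt{\eta p}$.

The columns of $G$ are independent with covariance $\Sigma=\sum_\ell\rho_\ell^2b_\ell b_\ell^*$. Here $\tr\Sigma\le36\eta$ and $\|\Sigma\|\le\min\{\|\rho\|_\infty^2,36\eta\}$. By (F3) and (F1),
\[
(\E\|G\|^p)^{1/p}\lesssim\sqrt{\eta p}+\sqrt N\|\rho\|_\infty .
\]
Fact (F2) now yields
\[
(\E\Delta^p)^{1/p}\le4\big(\E(16M+\|G\|/\delta)^p\big)^{1/p}\lesssim\sqrt{c_*}.
\]
For small $c_*$ this is at most $1/e$, so $\mathbb P(\Delta>1)\le e^{-p}=L^{-\omega}$.

Suppose $\Delta\le1$. Since $1/\sqrt\pi-1/16\ge1/2$, every $Z$ satisfies
\[
6\|\A(Z)\|_2\ge\sum_\ell|Y_\ell(Z)|\ge\tfrac12\Phi(Z)-\delta\|Z(I-VV^*)\|_* .
\]
For an admissible pair, \eqref{expand} gives $\|Z(I-VV^*)\|_*\le2\Phi(Z)+\|\Q Z\|_*$. As $1/2-2\delta\ge1/4$, the lemma follows. \qed

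\subsection{Proof of Lemma \ref{rankone}}
Fix a unit vector $v$ and put $g_\ell=v^*c_\ell$. Then $\|\A(xv^*)\|_2^2=x^*Sx$ with $S=\sum_\ell|g_\ell|^2b_\ell b_\ell^*$. The lower bound in (a) follows from (F4), applied to $\min\{|g_\ell|^2,1\}\,b_\ell b_\ell^*$ with $\theta=1-1/e$.

For $s=1/(2\eta)$ we have $\E e^{s|g_\ell|^2b_\ell b_\ell^*}\preceq I+2sb_\ell b_\ell^*$. By (F4), $\E\tr e^{sS}\le Ke^{2s}$, and so $\E\|S\|\le2+2\eta\log K\le4$. The map $g\mapsto\|S\|^{1/2}$ is $\sqrt\eta$-Lipschitz, so (F1) gives the upper bound in (a).

For (b), consider the seminorm $f(v)=\sup_{\|x\|_\diamond\le1}\|\A(xv^*)\|_2$. For a fixed unit $v$ it has mean at most $2$. As a function of $g$, it has Lipschitz constant at most $\min\{N^{-1/2},\sqrt\eta\}$. Apply (F1) with $t^2=2N\log5+\omega\log L$ at the at most $5^{2N}$ points of a $\frac12$-net of the unit sphere. With probability $1-2L^{-\omega}$, we get $f\le2+(2\log5+c_*)^{1/2}$ on the net. The supremum of $f$ over the sphere is at most twice this bound. \qed

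\subsection{Proof of Lemma \ref{certificate}}
If $Z=ZVV^*$, then $\Q Z=0$. If also $\A(Z)=0$, then $\Phi(Z)=0$, and hence $Z=0$.

By \eqref{expand} and Lemma \ref{weighted}, $\re\ip{D,Z}\le24\|\A(Z)\|_2+\|\Q Z\|_*/250$ for all $Z$. The right side is the support function of the compact convex set
\[
\{\A^*(z)-\Q^*R_0:\ \|z\|_2\le24,\ \|R_0\|\le1/250\}.
\]
So $D$ lies in this set. The matrix $R=\Q^*R_0=(I-U\widetilde U^*)R_0(I-VV^*)$ has the stated properties, because $\widetilde U^*U=I$ and $\|I-U\widetilde U^*\|\le5$. \qed

\subsection{Proof of Lemma \ref{force}}
Put $X_1=X_0+Z$, $W=\A^*(z)$ and $e=\A(Z)+\tau z/\|z\|_2$. Then
\[
\|e\|_2^2=\tau^2+\|\A(Z)\|_2^2+\frac{2\tau\re\ip{W,Z}}{\|z\|_2}\le\tau^2+C_1^2\beta^2-\frac{\tau\beta}{C_1}\le\tau^2 .
\]
The data are $y=\A(X_1)+\tau z/\|z\|_2$, so $X_1$ is feasible. Since $\|W\|=1$, every feasible $X$ satisfies
\[
\|X\|_*\ge\re\ip{W,X}=\|X_1\|_*+\tau\|z\|_2-\re\ip{z,y-\A(X)}\ge\|X_1\|_* .
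\]
Equality in the last step forces $\A(X)=\A(X_1)$. Equality in the first step forces $X=\widetilde UMV^*$ for some $M$, because $\|R'\|<1$. Injectivity then gives $X=X_1$. \qed

\subsection{Proof of Lemma \ref{profile}}
We first work with functions on the circle, and then truncate and sample. Let $\|\cdot\|_{\mathbb T}$ be the quadratic mean on the circle. Let $\Pi_-$ and $\Pi_+$ keep the frequencies $k\le0$ and $k\ge1$, respectively.

\medskip\noindent\textbf{1. The functions.}
Put $r=1-1/d$, $\varrho=1-1/n$ and
\[
q(\zeta)=\frac{1-r}{1-r\zeta},\qquad\Theta=\frac{1-\varrho}{1-\varrho\overline\zeta},\qquad\Psi=\frac q{\overline{\sqrt q}},\qquad
W_1=\frac{\Theta\,\Pi_-(|q|)}{\Lambda\,\overline q},\qquad W_2=\frac{\Theta\,q}{(1+r)\,\overline q}.
\]
Here $\sqrt q$ is the analytic branch that is positive at $0$. We have $|q|,|\Theta|,|\Psi|\le1$ on the circle, $\|\Theta\|_{\mathbb T}^2\le1/n$, and $n/(2d)\le q(\varrho)\le n/d$. Comparing coefficients shows that, for every $G$ analytic near the closed disc,
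\begin{equation}\label{hankel}
\Pi_-(\Theta G)=G(\varrho)\,\Theta .
\end{equation}

The expansion of $\sqrt q$ is $d^{-1/2}\sum_{j\ge0}\alpha_jr^j\zeta^j$, where $\alpha_j=\binom{2j}j4^{-j}$ is decreasing and $\alpha_j^2\le1/(j+1)$. Thus $|q|$ has the Fourier coefficients $r^{|k|}\theta_{|k|}$, where
\[
\theta_k=\frac1d\sum_{j\ge0}\alpha_j\alpha_{j+k}r^{2j}\ \text{ is decreasing},\qquad\frac1d\le\theta_0=\|\Psi\|_{\mathbb T}^2\lesssim\frac\Lambda d .
\]
It follows that
\begin{equation}\label{telescope}
\frac{\Pi_-(|q|)}{\overline q}=d\theta_0+d\sum_{k\ge1}(\theta_k-\theta_{k-1})\,r^k\zeta^{-k},
\end{equation}
which is bounded by $2d\theta_0\lesssim\Lambda$. Hence $|W_1|,|W_2|\lesssim|\Theta|$ and $\Pi_+W_1=0$.

Since $q/\overline q=(1+r)q-r\overline\zeta$, we obtain
\[
f:=\Pi_+W_2=\Pi_+(\Theta q)=\Theta q-q(\varrho)\Theta=\frac{1-\varrho}{1-r\varrho}\,\Pi_+q .
\]
The last factor $(1-\varrho)/(1-r\varrho)$ lies in $[1/2,1]$. So $|f|\le1$ and $\|f\|_{\mathbb T}^2\asymp1/d$.

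\medskip\noindent\textbf{2. The cancellation.}
Let $G=\Pi_+(|q|)/\sqrt q$. This function is analytic near the closed disc, and
\[
|G(\varrho)|\le n\theta_0/\sqrt{q(\varrho)}\lesssim\Lambda\sqrt{n/d}.
\]
By the definitions, $\overline\Psi W_1=\Theta(\overline{\sqrt q}-G)/\Lambda$ and $\overline\Psi W_2=\Theta\sqrt q/(1+r)$. The function $\Theta\overline{\sqrt q}$ has no positive frequencies. Hence \eqref{hankel} yields
\[
\Psi\,\Pi_-(\overline\Psi W_1)-\frac f\Lambda=\frac{q(\varrho)\Theta-G(\varrho)\Theta\Psi}\Lambda,\qquad
\Psi\,\Pi_-(\overline\Psi W_2)=\frac{\sqrt{q(\varrho)}}{1+r}\,\Theta\Psi .
\]
We have $\|q(\varrho)\Theta\|_{\mathbb T}\le\sqrt n/d\le\sqrt{n/d}\,\|\Psi\|_{\mathbb T}$. Therefore
\begin{equation}\label{cancel}
\|\Psi\,\Pi_-(\overline\Psi W_1)-f/\Lambda\|_{\mathbb T}+\|\Psi\,\Pi_-(\overline\Psi W_2)\|_{\mathbb T}\lesssim\sqrt{n/d}\,\|\Psi\|_{\mathbb T}.
\end{equation}

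\medskip\noindent\textbf{3. Truncation and sampling.}
For $\varphi=\sum\varphi_k\zeta^k$, consider the submultiplicative norm $\sum|\varphi_k|e^{|k|/(2d)}$. It is $O(1)$ for $q$, $\sqrt q$, $\Theta$ and their conjugates. It is at most $2d$ for $1/\overline q$, and $O(\Lambda)$ for the function in \eqref{telescope}. Hence it is $O(d)$ for $\Psi$, $W_1$, $W_2$ and $f$.

Let a prime denote truncation to the frequencies $|k|\le K/10$. In the norm $\sum|\varphi_k|$, truncation changes each of these four functions by $O(de^{-K/(20d)})=O(L^{-9})$. The functions in \eqref{cancel} change by $O(L^{-7})$, whereas the right side of \eqref{cancel} is at least $1/d$. So \eqref{cancel} and the norm estimates of Step 1 hold for the truncated functions too. Define
\[
\psi=\zeta^{-K}\Psi',\qquad w_i=\zeta^{-1}W_i',\qquad x_0=\zeta^{-1}f' .
\]
Since $L\ge10K$, there is no aliasing in the products involved. Thus $\|\cdot\|_2=\sqrt L\,\|\cdot\|_{\mathbb T}$ for all of them, and
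\[
Pw_i=\zeta^{-1}\Pi_+W_i',\qquad p_i=\zeta^{K-1}\Pi_-(\overline{\Psi'}W_i'),\qquad\psi p_i=\zeta^{-1}\Psi'\,\Pi_-(\overline{\Psi'}W_i').
\]
All frequencies of $\overline\psi h_0$ lie in $[K,2K]$, so $P(\overline\psi h_0)=0$. Properties (i)--(iv) follow. \qed

\section{Outlook}\label{outlook}
Theorems \ref{upper} and \ref{lower} determine the worst-case error of \eqref{sdp} up to a constant. The following questions remain.
\begin{enumerate}
\item \textbf{The Fourier model.} Our two bounds differ by $\log^{5/2}L$, and we do not know which is closer to the truth. The lower bound is proved for one particular $h_0$.
\item \textbf{The number of measurements.} We do not claim that the logarithm in \eqref{samples} has the optimal order, but it cannot be dropped. Take $K=N$, $L=nK$ and $h_0=K^{-1/2}(1,\dots,1)$, and let the frame repeat each coordinate vector $n$ times, scaled by $n^{-1/2}$. Exact recovery requires a matrix $W=\A^*(z)$ with $\|W\|\le1$ and $Wm_0=h_0$. Looking at the rows of $W$, the projections of $m_0$ onto $K$ independent random $n$-dimensional subspaces must all have squared length at least $1/K$. For fixed $n$, the probability of this tends to zero as $K\to\infty$.
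\item \textbf{Other measurement models.} It would be interesting to find the corresponding sharp rates for blind demixing and matrix completion, and to see whether a refitting step removes the instability there as well.
\end{enumerate}

\end{document}
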